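# Tolerance Schelling games: universal equilibria on grids, a regular counterexample, and sharp efficiency bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanellopoulos, Kyropoulou and Voudouris conjectured that balanced tolerance Schelling games have equilibria on grids and on regular graphs, for every tolerance vector. We prove the grid conjecture whenever the number of agents per type exceeds an absolute constant. In that case a single assignment is an equilibrium for all tolerance vectors at once. For arbitrary type sizes, we settle all α-binary vectors with α ≥ 3 on grids. We disprove the conjecture for regular graphs. Finally, we determine the asymptotic price of anarchy exactly, and the asymptotic price of stability within a factor of 2 whenever $t_1<1$.

## 1. Model and results

We use the model of Kanellopoulos, Kyropoulou and Voudouris [1]. There are $\lambda\ge2$ types $1,\dots,\lambda$, each with $x\ge2$ agents, and $n=\lambda x$. An assignment places the agents on distinct vertices of a connected graph with $n+e$ vertices, where $e\ge1$. We call the empty vertices *holes*.

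A tolerance vector $t$ satisfies $1=t_0\ge t_1\ge\dots\ge t_{\lambda-1}\ge0$ and $t_{\lambda-1}<1$. The utility of an agent of type $\ell$ is the average of $t_{|\ell-k|}$ over her neighbouring agents, where $k$ is the neighbour's type. An isolated agent has utility 0. An assignment is an *equilibrium* if no agent gains by jumping to a hole. We call it *universal* if it is an equilibrium for every tolerance vector.

The *α-binary* vector has $t_d=1$ for $d<\alpha$ and $t_d=0$ otherwise. The case $\alpha=1$ is the classical game of Elkind et al. [2]. A *grid* is an $m\times M$ four-neighbour grid with $m$ rows, where $m\le M$.

Welfare is the sum of the utilities. The price of anarchy of a game is the ratio of the optimal welfare to that of its worst equilibrium. The price of stability uses the best equilibrium instead. For fixed $t$ and $x$, take the supremum of each ratio over the games that have an equilibrium. Write $\mathrm{PoA}(t)$ and $\mathrm{PoS}(t)$ for the limits superior as $x\to\infty$. Put
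$$\tau=\sum_{d=0}^{\lambda-1} t_d,\qquad \tau_\ell=\sum_{k=1}^{\lambda} t_{|\ell-k|},\qquad\text{so that}\quad \tau\le\tau_\ell\le2\tau-1 .$$

### Previous results

To our knowledge, the best previous results are the following.

* **Grids.** Equilibria exist for two types, for the 2-binary vector, and for vectors with $t_d=1$ for all $d<\sqrt\lambda$ [1]. The classical game with $\lambda\ge3$, and the α-binary games with $3\le\alpha<\sqrt\lambda$, were left open. The conclusion of the arXiv version of [1] conjectures existence for every $t$ on grids and on regular graphs.
* **Non-existence.** For every $t$ with $t_1<1$, some game on a tree has no equilibrium ([1], extending [2]). Bilò et al. [3] give a counterexample on a 5-cycle in a model with continuous types. It has three agents of distinct, unevenly spaced types, so it lies outside the balanced model of the conjecture.
* **Price of anarchy.** Every game has price of anarchy at most $\lambda n/(\tau n-\lambda)$, and $\mathrm{PoA}(t)\ge\lambda^2/\sum_\ell\tau_\ell$ [1]. Asymptotically, these bounds differ by a factor of up to 2.
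* **Price of stability.** For two types, $\mathrm{PoS}(t)=2/\tau$ [1]. For the classical game with any number of types, [2] gives the lower bound $34/33$. No lower bound growing with $\lambda$ was known.

### New results

**Theorem 1.** If $x\ge\min\{4m,10^6\}$, the game on the $m\times M$ grid has a universal equilibrium. There is no restriction on the number of types or of holes.

**Theorem 2.** For every $\alpha\ge3$ and every $x\ge2$, every α-binary game on a grid has an equilibrium. Together with [1], this covers all $\alpha\ge2$.

**Theorem 3.** For every $\lambda\ge5$ there is a tolerance vector such that, for every $x\ge2$, some game on a regular graph has no equilibrium. The vector has $t_d=1$ for all $d\le\lfloor\lambda/2\rfloor-2$. In particular, equilibria can fail to exist when $t_1=1$.

**Theorem 4.**

1. For every tolerance vector, $\mathrm{PoA}(t)=\lambda/\tau$.
2. If $t_1<1$, then
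$$\frac{\lambda}{2\tau}\le\frac{\lambda}{1+\max_\ell\tau_\ell}\le \mathrm{PoS}(t)\le\frac\lambda\tau .$$
3. If $\lambda\ge3$ and $1>t_1>t_2$, then also $\mathrm{PoS}(t)\ge\lambda/(\tau+2)$.

Thus the price of stability of the classical balanced game lies between $\lambda/2$ and $\lambda$. For $t_d=1/(d+1)$ it is $(1+o(1))\lambda/\ln\lambda$.

We do not settle the grid conjecture completely. It remains open for general $t$ when $x<\min\{4m,10^6\}$. The constant $10^6$ has not been optimised.

Column-by-column filling and bands separated by empty rows come from [1]. The use of leaves to restrict the positions of holes comes from [2] and [1].

## 2. Two criteria for universality

A *friend* of an agent is a neighbour of her own type. Her *share* is the fraction of her neighbouring agents who are friends. A hole *offers* type $\ell$ the fraction of its neighbouring agents who have type $\ell$. Both fractions are 0 if there are no neighbouring agents. An agent who jumps to a hole obtains a share no larger than its offer to her type.

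**Lemma 5.** Suppose that no agent is isolated, that adjacent agents differ in type by at most 1, and that no agent can increase her share by jumping. Then the assignment is a universal equilibrium.

*Proof.* An agent with share $\sigma$ has utility $t_1+(1-t_1)\sigma$. After a jump she has share $\sigma'\le\sigma$, and hence utility at most $t_1+(1-t_1)\sigma'$. ∎

The second criterion allows distant types to be adjacent.

**Lemma 6.** Suppose that, for some integer $D\ge1$:

1. every agent has share at least $1/3$;
2. adjacent agents differ in type by at most $D$;
3. every hole has exactly three neighbouring agents, of types $a-2D$, $a$ and $a+2D$, where $a$ may depend on the hole.

Then the assignment is a universal equilibrium.

*Proof.* Every agent has utility at least $(1+2t_D)/3$. At any hole, at least two of the three neighbours differ from her in type by at least $D$, and neither of these two is the agent herself. So a jump gives her at most $(1+2t_D)/3$. ∎

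## 3. Proof of Theorem 1

### 3.1 The case $x\ge4m$

We apply Lemma 5. Write $x=km-w$ with $0\le w<m$, and put $r=m-w$.

Suppose first that $w=0$. Give each type $k$ consecutive columns, in type order. If there are at least $\lambda-1$ spare columns, separate all the types, so that every share is 1. Otherwise insert the spare columns singly between distinct pairs of consecutive types. Then all shares are at least $1/2$ and all offers are at most $1/2$.

Now let $w\ge1$, so $m\ge2$ and $k\ge5$. We describe columns from top to bottom, writing $*$ for a hole. For example, $(\ell^r,*^w)$ is a column of $r$ agents of type $\ell$ above $w$ holes. A *full column* consists of $m$ agents of one type.

#### Construction

Fill the grid from left to right, in type order. Let $p$ and $h$ be the numbers of types and of holes not yet placed. The first two stages use whole columns, so throughout them $h\equiv pw\pmod m$.

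**Stage 1.** While $p\ge2$ and $h>m+w$, place the next type $\ell$ as follows: the column $(\ell^r,*^w)$, then $k-1$ full columns, then an empty column.

If this stage ends with $p=1$, place the last type on a connected set in the remaining columns. Every share is then 1 and we are done. Otherwise $p\ge2$ and $1\le h\le m+w$.

**Stage 2.** While $p\ge3$ and $h\ge w$, give the next type $\ell$ first $k-1$ full columns and then the column $(\ell^r,*^w)$.

**Stage 3.** Let $a$ and $b=a+1$ be the next two types. Give type $a$ its $k-1$ full columns, and continue according to the value of $h$.

* **(A) $h\ge w$.** Then $p=2$. Since $h\equiv2w\pmod m$ and $w\le h\le m+w$, we have $h=2w$. Append $(a^r,*^w)$, then $(*^w,b^r)$, then $k-1$ full columns of type $b$.
* **(B) $1\le h<w$.** Append the *mixed column* $(*^{h-1},a^r,*,b^{w-h})$. Put $c=b$.
* **(C) $h=0$.** Put $c=a$.

In cases (B) and (C), all holes have now been placed. Fill the remaining cells with the remaining agents in type order, column by column and from top to bottom. Type $c$ has at least three full columns.

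If $m\ge3$ and the last column containing type $c$ has exactly one agent of that type, make one exchange. Swap the agent directly below her with the bottom agent of the preceding column. The last two columns of type $c$ then contain $m-1$ and 2 of its agents. Consequently, whenever $m\ge3$,

> (†) the cells of type $c$ outside the mixed column form a union of $2\times2$ squares, so their agents have share at least $1/2$.

#### Verification

No agent is isolated. Every type has a full column separating the smaller types from the larger ones, so adjacent agents differ in type by at most 1.

Suppose that case (A) occurs with $w>r$. Then $h=2w>m$, so Stage 2 placed no type. Types $a$ and $b$ are not adjacent, and all shares are 1. We may therefore assume $w\le r$ in case (A).

It remains to check that no share can be increased.

*Types from Stage 1.* These have share 1.

*Types from Stage 2, and type $a$ in (A) and (B).* Let $\ell$ be such a type. It occupies full columns followed by one partial column.

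Each of its agents has at most one neighbour of another type. Each has a horizontal friend. Each also has a vertical friend, except for the *lone* agent of the partial column when $r=1$. So the shares are at least $2/3$, except that a lone agent has share at least $1/2$.

The holes adjacent to type $\ell$ are of three kinds.

* A hole just before its first column has one neighbour of type $\ell$ and a left neighbour of type $\ell-1$. It offers type $\ell$ at most $1/2$.
* A hole in its partial column has a right neighbour of type $\ell+1$ and at most one vertical neighbour of type $\ell$. It offers at most $2/3$. A lone agent who jumps there has only one friend, so she gets share at most $1/2$.
* For $\ell=a$ in case (A), a hole of the column $(*^w,b^r)$ has one neighbour of type $a$ and a right neighbour of type $b$. It offers at most $1/2$.

So no agent of type $\ell$ can increase her share.

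*Type $b$ in (A).* The same argument applies after a half-turn.

*Type $b$ in (B).* Here $w\ge2$, so $m\ge3$. An agent of type $b$ in the mixed column has a friend on her right and only one neighbour of another type. Together with (†), this shows that all shares of type $b$ are at least $1/2$.

Each of the top $h-1$ holes of the mixed column has one neighbour of type $b$ and at least one of type $a$. The remaining hole has two of each. So all offers to type $b$ are at most $1/2$.

*Type $a$ in (C).* The only adjacent holes lie just before its first column, and they offer it at most $1/2$. For $m\ge3$, apply (†).

For $m=2$, note that $h$ was positive after Stage 1, so Stage 2 placed type $a-1$. The single hole adjacent to type $a$ therefore has two neighbours of type $a-1$ and offers type $a$ exactly $1/3$. Each agent of type $a$ has a friend and at most three neighbours, so her share is at least $1/3$.

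*Types larger than $c$ in (B) and (C).* These are adjacent to no hole.

Lemma 5 now applies.

### 3.2 The case $10^6\le x<4m$

#### Many holes

Suppose that $e\ge n/80$, and put $s=\lceil\sqrt x\rceil$. Then $s/M\le s/m\le0.0041$ and $(s+1)^2\le1.0041x$. The grid contains at least
$$\Big\lfloor\frac m{s+1}\Big\rfloor\Big\lfloor\frac M{s+1}\Big\rfloor\ge\frac{(m-s)(M-s)}{(s+1)^2}\ge\frac{0.9959^2\cdot1.0125\,n}{1.0041\,x}>\lambda$$
disjoint, pairwise non-adjacent $s\times s$ squares. Place each type on a connected subset of its own square. Every utility is 1.

#### Few holes

Now suppose that $e<n/80$. We apply Lemma 6. From $mM<2\lambda x$ and $m>x/4$ we get $M<8\lambda$. In particular $\lambda>30000$. Put $D=\lfloor\lambda/40\rfloor$.

**Step 1: gadgets.** A *gadget with host $a$* is the following $7\times6$ pattern, in which an entry $i$ denotes an agent of type $a+iD$:

$$\begin{array}{rrr|rrr}
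1&1&1&1&1&1\\
1&1&2&2&1&1\\
1&1&2&2&1&1\\
0&0&*&*&0&0\\
-1&-1&-2&-2&-1&-1\\
-1&-1&-2&-2&-1&-1\\
-1&-1&-1&-1&-1&-1
\end{array}$$

A *half gadget* consists of the right three columns. It will be placed against the left boundary of the grid.

Take $\lceil e/2\rceil$ gadgets, one of which is a half gadget if $e$ is odd. They contain exactly $e$ holes. Choose their hosts in $\{2D+1,\dots,\lambda-2D\}$ so that no type hosts more than $x/140$ gadgets. This is possible because there are at least $0.9\lambda$ eligible hosts and
$$0.9\lambda\,(x/140-1)\ge n/160+1 .$$

Let $u_\ell$ be the number of cells, in gadgets hosted by $\ell$, that do not hold an agent of type $\ell$. Let $v_\ell$ be the number of agents of type $\ell$ in gadgets with other hosts. Define
$$y_\ell=x+u_\ell-v_\ell .$$
Then $\sum_\ell y_\ell=n+e=mM$. Only the hosts $\ell\pm D$ and $\ell\pm2D$ contribute to $v_\ell$, so $v_\ell\le(14+14+4+4)x/140$. Hence $y_\ell\ge104x/140$.

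**Step 2: territories.** Every integer that is at least 72 is a sum of 9s and 10s. Cut the grid into horizontal bands of height 9 or 10, and cut each band into blocks of width 9 or 10. Order the blocks band by band from the top. Each block has at most 100 cells.

For $1\le\ell<\lambda$, take the longest initial segment of blocks with at most $y_1+\dots+y_\ell-24$ cells. Write its number of cells as $y_1+\dots+y_\ell-\delta_\ell$. Then $24\le\delta_\ell\le123$. Put $\delta_0=\delta_\lambda=0$.

These initial segments divide the blocks into $\lambda$ consecutive *territories*. Territory $\ell$ has $y_\ell-\delta_\ell+\delta_{\ell-1}>x/2$ cells. Its number of blocks is at least
$$\frac{104x/140-123}{100}\ge\frac{x}{140}+30. \tag{1}$$

**Step 3: the assignment.** Every integer that is at least 24 is a sum of 4s and 9s. So, for $1\le\ell<\lambda$, we can arrange $\delta_\ell$ agents of type $\ell$ into at most 30 *patches*, each a $2\times2$ or $3\times3$ square.

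In territory $\ell$, place the gadgets hosted by $\ell$ and the patches of type $\ell-1$. By (1), each can have its own block. Place each away from the border cells of its block, with one exception: the half gadget occupies rows 2–8 and columns 1–3 of its block. Fill all other cells of the territory with *background* agents of type $\ell$.

If there is a half gadget, reorder the blocks of its band, together with their contents, so that its block is leftmost. Every block stays in its band.

The number of agents of type $\ell$ is
$$(y_\ell-\delta_\ell+\delta_{\ell-1})-u_\ell-\delta_{\ell-1}+v_\ell+\delta_\ell=x,$$
so this is a valid assignment.

**Step 4: the conditions of Lemma 6.** Condition 3 can be read from the pattern.

For condition 1, two friends always suffice. One friend suffices for an agent with at most three neighbouring agents.

* Every patch agent has at least two friends.
* Every gadget agent has a friend. Counting background agents, she has two unless she is next to a hole or on the boundary of the grid.
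* A background cell has at most one neighbour in the rectangle inserted in its block. So its agent has at least two friends unless it is a corner of the block adjacent to the half gadget. Such an agent has one friend and lies on the boundary of the grid.

For condition 2, adjacent entries of the pattern differ by at most 1, and the entries next to the background lie in $\{-1,0,1\}$. A patch differs in type from its background by 1.

It remains to consider adjacent agents in different blocks. Both are background agents, say of types $\ell<\ell'$. They lie in one band or in two consecutive bands. These bands have at most $20M<160\lambda$ cells in total, and they contain every territory strictly between $\ell$ and $\ell'$. Therefore
$$\ell'-\ell\le1+\frac{160\lambda}{x/2}\le 1+\frac{\lambda}{3000}\le D .$$

Lemma 6 applies, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Number the agents $1,\dots,n$ in type order, and call these numbers *ranks*. Put $L=(\alpha-1)x$. Both factors are at least 2, so $L=4$ or $L\ge6$, and $x\le L/2$. We use two facts.

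* Agents whose ranks differ by at most $L$ differ in type by at most $\alpha-1$. So they tolerate each other.
* Agents whose ranks differ by at least $5L/2\ge(2\alpha-1)x$ differ in type by at least $2\alpha-1$. So no agent tolerates both.

If $m\le L$, fill the grid column by column in rank order. Every utility is 1. So assume $M\ge m>L$.

Write $e=qM+\rho$ with $0\le\rho<M$. Put $R=m-q$ and $s=\lceil R/L\rceil$. Divide $R$ rows into $s$ bands with heights as equal as possible, putting a tallest band on top. All heights are at most $L$.

Leave empty the first $\rho$ cells of the bottom row of the top band. Fill the other cells in rank order: band by band from the top, and within each band column by column from the left, top to bottom. Neighbours in the same band tolerate each other. We still have to insert $q$ empty rows.

If $q\ge s-1$, separate all the bands and put any remaining empty rows at the bottom. Every utility is 1.

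Otherwise $s\ge q+2$. Insert single empty rows at $q$ distinct boundaries between bands, avoiding the first boundary. Put $h=\lfloor L/2\rfloor\ge2$. Since $R>(s-1)L\ge sL/2$, every band has height at least $h$, and the top band has height at least $h+1$. Thus every column of every band contains at least $h$ agents.

**Holes.** Each hole has an agent directly above it and an agent directly below it, in consecutive bands. If the hole is in column $j$, their ranks differ by at least
$$h(M-j)+h(j-1)+1=h(M-1)+1 .$$
We claim that the difference is at least $5L/2$.

* If $L\ge6$, it exceeds $3L$.
* If $L=4$ and $M\ge6$, it is at least 11.
* If $L=4$ and $M=5$, then $s=2$ and $q=0$. The hole is in the top band and $j<M$. The last column of that band has at least $h+1$ agents, which raises the bound from 9 to 10.

So a jumping agent always acquires a neighbour whom she does not tolerate. Every hole has exactly two neighbouring agents, except that the rightmost hole of the top band has three. Hence a jump gives utility at most $2/3$.

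**Agents.** Each agent has at most one neighbour outside her band. She has both a vertical and a horizontal neighbour inside it, so her utility is at least $2/3$.

The only exception is the lone agent in the bottom row of the top band when $\rho=M-1$. Her utility is at least $1/2$. She is herself a neighbour of the only hole with three neighbouring agents. So after any jump she has two neighbours, and utility at most $1/2$. ∎

## 5. Proof of Theorem 3

Let $h=\lfloor\lambda/2\rfloor\ge2$. Define $t_d=1-c_d$, where
$$c_d=0\quad(d\le h-2),\qquad c_{h-1}=c_h,\qquad c_d=\lambda^{\,d-\lambda+1}\quad(h\le d\le\lambda-1).$$
For $\lambda=5$, this gives $t=(1,\tfrac{24}{25},\tfrac{24}{25},\tfrac45,0)$.

Take the complete $n$-partite graph with all parts of size 2. It is connected and $(2n-2)$-regular. Call two agents in the same part *partners*. Each agent is adjacent to every other agent except her partner, if she has one. If any two agents are partners, some part is completely empty.

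For an agent of type $\ell$, say that an agent of type $k$ *costs* $c_{|\ell-k|}$. She wants to minimise the average cost of her neighbours. Let $S$ be the total cost of all the other agents. Without a partner, her average is $A_\ell=S/(n-1)$. With a partner of cost $c$, it is $(S-c)/(n-2)$. This is larger than $A_\ell$ if $c<A_\ell$, and smaller if $c>A_\ell$.

Put $d_\ell=\max\{\ell-1,\lambda-\ell\}\ge h$. Call type $\ell$ *central* if $d_\ell=h$. Suppose that an equilibrium exists.

**Agents of type $\lambda-1$ have no partners.** For a non-central type $\ell$,
$$A_\ell\ge\frac{x\,c_{d_\ell}}{n-1}>\frac{c_{d_\ell}}{\lambda}=c_{d_\ell-1}.$$
So a partner of such an agent must be at type distance exactly $d_\ell$, since otherwise the agent would jump to an empty part. In particular, that partner has type 1 or $\lambda$.

Types 1 and $\lambda$ are non-central, so they can be partnered only with each other. Type $\lambda-1$ is also non-central, because $\lambda\ge5$. Hence its agents have no partners.

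**Some agent wants to join one of them.** Take an agent of the central type $\mu=\lceil\lambda/2\rceil$. By the above, her partner, if she has one, is central. If $\lambda$ is odd, the partner has type $\mu$. If $\lambda$ is even, the partner is at type distance at most $1\le h-2$. In either case the partner costs 0. So her current average cost is at least $A_\mu$.

No agent costs her more than $c_h$, and the other agents of her own type cost 0. Hence $A_\mu<c_h$. An agent of type $\lambda-1$ is at type distance $h-1$ and costs her exactly $c_h$. She therefore gains by jumping to the empty vertex in that agent's part, a contradiction. ∎

## 6. Proof of Theorem 4

The bound $\lambda n/(\tau n-\lambda)$ of [1] gives $\mathrm{PoS}(t)\le\mathrm{PoA}(t)\le\lambda/\tau$. We prove the lower bounds, with $\lambda$ and $t$ fixed.

### 6.1 Price of anarchy

Fix an integer $b\ge1$, let $x$ be large, and put $h=\lceil x^{2/3}\rceil$. Take disjoint cliques $C_1,\dots,C_\lambda$ of size $h$, together with $n-\lambda h+1$ *outer* vertices.

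Join each outer vertex to $b$ vertices of $C_1$ and to one vertex of every other clique. Distribute these edges cyclically, so that each clique vertex has $O(x^{1/3})$ outer neighbours. Attach a path with $n+\lambda$ vertices to one outer vertex $z$. The types fit on separated segments of this path, so the optimal welfare is $n$.

Now fill each $C_\ell$ with agents of type $\ell$, and put the remaining agents on the outer vertices other than $z$. An agent of type $\ell$ on an outer vertex has utility
$$p_\ell=\frac{b\,t_{\ell-1}+\sum_{k=2}^{\lambda}t_{|\ell-k|}}{b+\lambda-1},$$
and she would get the same at $z$. The path vertices give utility 0.

A clique agent of type $\ell$ would get at most $p_\ell$ at $z$. If $p_\ell=1$, she fully tolerates every type and already has utility 1. Otherwise her utility is $1-O(x^{-1/3})$, which exceeds $p_\ell$ for large $x$.

So the assignment is an equilibrium, with welfare at most $\lambda h+x\sum_\ell p_\ell$. Hence $\mathrm{PoA}(t)\ge\lambda/\sum_\ell p_\ell$. As $b\to\infty$, we have $\sum_\ell p_\ell\to\tau$. This proves part 1.

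### 6.2 Price of stability

Let $\gamma=1-t_1>0$ and fix $0<\varepsilon<1$. Choose an integer $b\ge4\lambda/(\gamma\varepsilon)$ and put $e=\binom{\lambda b}{b}$. Let $f>e+\lambda$ be a sufficiently large integer, and set $x=f^2(f+1)$.

**The graph.** The *hubs* form a clique. They consist of a set $H$ of $(\lambda-1)f^2$ ordinary hubs and one special hub $s$. Attach $f$ leaves to each ordinary hub and $x-1$ leaves to $s$. Hubs and leaves together number exactly $n$.

Fix $U\subseteq H$ with $|U|=\lambda b$. For every $b$-element subset $A\subseteq U$, add a *probe* vertex whose neighbourhood is $A\cup\{s\}$. There are $e$ probes, and every assignment has $e$ holes.

**The optimum.** Give one type the hub $s$ with its leaves, and give each other type $f^2$ ordinary hubs with their leaves. Every agent on a leaf has utility 1. So, for large $f$, the optimal welfare is at least $(\lambda-\varepsilon)x$.

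**An equilibrium exists.** Leave the probes empty. Put type 1 on $s$ and its leaves, fill $H$ with agents of type 2, and put everyone else on the ordinary leaves. The probes are adjacent only to types 1 and 2.

An agent of type 1 on a leaf has utility 1. An agent of type $\ell\ge2$ on a leaf has utility $t_{\ell-2}\ge t_{\ell-1}$. So no agent on a leaf gains by jumping. An agent on a hub has utility $1-O(1/f)$, and would get at most $1-\gamma/(b+1)$ at a probe. For large $f$, this is an equilibrium.

**Every equilibrium has low welfare.** Fix any equilibrium.

*(i) No hub is empty.* An empty hub would have more than $\lambda$ occupied leaves. Two of them would hold isolated agents of the same type, and either agent would gain by jumping to the hub.

*(ii) Suppose that a hub $u$ holds type $k$, and that $u$ and its leaves hold fewer than $x$ agents. Then some agent of type $k$ not on $u$ has utility less than 1.*

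Suppose otherwise. Since $t_1<1$, every agent of type $k$ not on $u$ has only neighbours of type $k$. One of these agents lies outside $u$ and its leaves. She is on or adjacent to another hub, so some hub other than $u$ holds type $k$. It follows that all hubs hold type $k$.

Every agent not on a leaf of $u$ is adjacent to a hub other than $u$, and therefore has type $k$. This gives more than $n-x\ge x$ agents of type $k$, a contradiction.

*(iii) The holes are exactly the probes.* If a leaf of a hub $u$ were empty, the agent given by (ii) would jump to it and get utility 1. So all leaves are occupied, and by (i) so are all hubs.

*(iv) Almost all hubs hold the same type.* By the pigeonhole principle, some $b$-element set $A\subseteq U$ holds a single type $k$. Let $j$ be the type on $s$. Then $j\ne k$: otherwise the probe of $A$ would give utility 1 to every agent of type $k$, contradicting (ii) for a hub in $A$.

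An agent in $A$ can get utility at least $1-1/b$ by jumping to that probe. So at most a fraction $1/(\gamma b)$ of her current neighbours have a type other than $k$. She has $|H|+f\le2|H|$ neighbouring agents, including those on all other hubs. Hence at most $2|H|/(\gamma b)$ ordinary hubs hold a type other than $k$.

*(v) The welfare bound.* Call a leaf *plain* if it is attached to an ordinary hub of type $k$. For large $f$, the number of agents not on plain leaves is at most
$$x+|H|+\frac{2|H|f}{\gamma b}\le(1+\varepsilon)x. \tag{2}$$
An agent of type $\ell$ on a plain leaf has utility $t_{|\ell-k|}$. So the welfare is at most $(1+\varepsilon+\tau_k)x$.

This holds for every equilibrium and for arbitrarily large $x$. Therefore
$$\mathrm{PoS}(t)\ge\frac{\lambda-\varepsilon}{1+\varepsilon+\max_\ell\tau_\ell}.$$
Letting $\varepsilon\to0$ and using $\tau_\ell\le2\tau-1$ proves part 2.

**The case $t_1>t_2$.** A type $\ell$ with $t_{|\ell-j|}>t_{|\ell-k|}$ has no agent on a plain leaf, since she would gain by jumping to the probe of $A$. Type $j$ has this property. By (2) and $\varepsilon<1$, no second type has it.

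Reversing the order of the types if necessary, assume $j<k$. If $j>1$, then type $j-1$ would be a second such type, because $t_1>t_2\ge t_{k-j+1}$. So $j=1$. If $k\ge4$, then type 2 would be a second such type, because $t_1>t_2\ge t_{k-2}$. So $k\in\{2,3\}$.

The plain leaves therefore contribute at most
$$x\sum_{\ell\ge2}t_{|\ell-k|}\le(\tau+1)x .$$
By (2), the welfare is at most $(\tau+2+\varepsilon)x$. Letting $\varepsilon\to0$ proves part 3. ∎
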